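\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\X{{\mathcal X}}
\def\gA{{\mathfrak A}}
\def\gh{{\mathfrak h}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\ima}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Cqa}{C_{\mathrm{qa}}}
\newcommand{\Cqc}{C_{\mathrm{qc}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Cone-local QFT and Tsirelson's problem}
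\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every spacetime dimension $d\ge 2$ we construct a Poincar\'e covariant net on wedges and spacelike cones, with a unique vacuum and a mass gap, in which Tsirelson's problem has a negative answer. The Bell correlations between two oppositely directed cones, however narrow and distant, are dense in the set of all commuting-operator correlations. The vacuum itself gives correlations which no tensor product model approximates.

For wedges we obtain the same conclusions in a net with the Bisognano-Wichmann property. Bounded regions are not covered.
\end{abstract}

\tableofcontents

\section{Introduction}\label{introduction}

Here we study which Bell correlations are compatible with relativistic covariance and positivity of the energy. In quantum mechanics two separated observers act on the two factors of a tensor product, while in algebraic quantum field theory one requires only that their observables commute. Tsirelson asked whether the two descriptions give the same correlations up to approximation, namely whether $\Cqa=\Cqc$ \cite{SW08}. By the theorem $\mathrm{MIP}^*=\mathrm{RE}$ they do not \cite{JNVWY}. The commuting algebras in that theorem, however, have no relation to spacetime. Whether a correlation in $\Cqc\setminus\Cqa$ can be represented in algebraic quantum field theory was posed as an open problem by Cabello, Quintino and Kleinmann \cite[Problem 4]{CQK}, see also \cite{J11}.

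The known models point to the opposite answer. Bell's inequalities are maximally violated in the vacuum \cite{SW87}, but under phase space conditions the local algebras are hyperfinite \cite{BDF87}, and hyperfinite algebras give only correlations in $\Cqa$ \cite{SW08}. Models localized in wedges are more flexible, and non-hyperfinite algebras arise from free products \cite{LTU19} and from twisted Fock spaces \cite{CL23}. Yet free products of hyperfinite algebras and $q$-deformed Araki-Woods algebras have Kirchberg's property QWEP \cite{Junge05,Nou06}, which again confines the correlations to $\Cqa$ \cite{Kirchberg93,Fritz12,J11}. In two dimensions one could simply tensor all right wedge algebras with a given algebra $\N$ and all left ones with $\N'$, but then the vacuum is no longer unique. To our knowledge, no relativistic model with a unique vacuum has been shown to have a correlation outside $\Cqa$, even between two touching wedges.

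We solve the problem affirmatively for the two standard classes of unbounded localization regions, wedges \cite{Borchers92,BLS11} and spacelike cones \cite{BF82}. A single model reproduces exactly every point in the relative interior of $\Cqc$, for all numbers of settings and outcomes, and any prescribed countable set of boundary points. The two observers may be confined to arbitrarily narrow cones which point away from each other, at any distance. Moreover, their vacuum correlations leave $\Cqa$ without any postselection. We do not obtain such correlations between bounded regions, and we do not settle that version of the problem.

The model is a Bose gas of excitations with two ends. Each end is a relativistic particle, and between the ends we place a Hilbert space carrying $\N$ and $\N'$. One observer acts on the first end together with $\N$, the other on the second end together with $\N'$. In this way $\N$ is accessible only in the presence of an excitation, and the vacuum stays unique. The passage to Fock space is the Poisson second quantization, which goes back to \cite{Araki70,HP84} and has been developed for von Neumann algebras with weights in \cite{CJ23,CJL25}. The new ingredient is the family of data to which we apply it. They are built from the standard subspaces of \cite{BGL02}, so that locality reduces to a one-particle identity.

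The plan of the paper is the following. Section \ref{preliminaries} fixes the notions concerning nets and correlations. In Section \ref{poisson} we describe the Poisson second quantization and the two-ended data. The net is constructed in Section \ref{nets}. Its correlations are computed in Section \ref{correlations}, which contains the main results, Theorem \ref{th:main} and Corollary \ref{co:vacuum}. Section \ref{modular} gives the variant with the Bisognano-Wichmann property, and Section \ref{outlook} discusses what remains open.

\section{Preliminaries}\label{preliminaries}

Inner products are linear in the second variable. We denote by $L$ the proper orthochronous Lorentz group of $\RR^d$, $d\ge2$, with metric $(+,-,\dots,-)$. The Poincar\'e group is $\RR^d\rtimes L$.

\subsection{Nets on wedges and spacelike cones}

Let $W_{\mathrm R}:=\{z\in\RR^d: z_1>|z_0|\}$ and $W_{\mathrm L}:=-W_{\mathrm R}$. A {\bf wedge} is a Poincar\'e transform of one of these. For a wedge $W$, the interior $W'$ of its spacelike complement is again a wedge. A {\bf spacelike cone} is a translate of $\bigcup_{t>0}tO$, where $O$ is an open double cone whose closure is spacelike to the origin. Let $\X$ be the set of all wedges and spacelike cones.

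Each $X\in\X$ is a translate of a unique open convex cone $X_\infty$ of spacelike vectors, and $X\subset Y$ implies $X_\infty\subset Y_\infty$. We call $X,Y\in\X$ {\bf opposite} if they are spacelike separated and $X_\infty\cap(-Y_\infty)\neq\emptyset$. Any two spacelike separated wedges are opposite. So are $C+z$ and $-C-z$, for any spacelike cone $C$ with apex $0$ and any $z\in C$.

A {\bf cone-local net} $(\A,U,\Omega)$ with mass gap $m_0>0$ consists of von Neumann algebras $\A(X)$, $X\in\X$, on a separable Hilbert space $\H$, a strongly continuous unitary representation $U$ of the Poincar\'e group and a unit vector $\Omega$, such that
\begin{enumerate}[(1)]
\item $\A(X)\subset\A(Y)$ if $X\subset Y$.
\item $\A(X)$ and $\A(Y)$ commute if $X$ and $Y$ are spacelike separated.
\item $\Ad U(\gamma)(\A(X))=\A(\gamma X)$.
\item $\Omega$ is invariant under $U$, and the joint spectrum of the translations on $\Omega^\perp$ is contained in $\{k:k_0>0,\ k\cdot k\ge m_0^2\}$.
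\item $\Omega$ is cyclic for each wedge algebra, and for the algebra generated by all $\A(C)$ with $C$ a spacelike cone.
\end{enumerate}
By (4), $\Omega$ is the only translation invariant vector up to a scalar. A {\bf wedge-local net} is defined in the same way, with wedges only. A net satisfies {\bf wedge duality} if $\A(W)'=\A(W')$. It has the {\bf Bisognano-Wichmann property} if the modular group of $(\A(W),\Omega)$ is $U(\Lambda_W(-2\pi t))$, where $\Lambda_W$ is the group of boosts associated with $W$.

\subsubsection*{The scalar one-particle space}

Fix $m>0$. Let $\gh$ be the $L^2$-space of the upper mass shell of mass $m$, with the usual representation $U_1$ of the Poincar\'e group. For $X\in\X$, let $H(X)\subset\gh$ be the closure of the set of Fourier transforms of real test functions supported in $X$. We use the following well-known facts \cite{BW75,BGL02,Longo08}.

The spaces $H(X)$ are isotonous and covariant. Each of them is {\bf standard}: $H(X)\cap\ima H(X)=\{0\}$ and $D(X):=H(X)+\ima H(X)$ is dense. On $D(X)$ we have the antilinear involution $(f_1+\ima f_2)^\sharp:=f_1-\ima f_2$, where $f_1,f_2\in H(X)$. It depends on $X$, which will be clear from the context, and it is compatible with inclusions.

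If $X$ and $Y$ are spacelike separated, the inner product between $H(X)$ and $H(Y)$ is real. By bilinear extension,
\begin{equation}\label{eq:locality}
\<f^\sharp,g\>=\<g^\sharp,f\>,\qquad f\in D(X),\ g\in D(Y).
\end{equation}
For a wedge $W$, the modular group of $H(W)$ is $\delta_W^{\ima t}=U_1(\Lambda_W(-2\pi t))$. It preserves $H(W)$ and $H(W')$.

For two functions $F_0,F_1$ on $\RR$, we write $F_0(t)\leadsto F_1(t)$ if there is a bounded continuous function $F$ on $\RR-\ima[0,1]$, analytic in the interior, with $F(t)=F_0(t)$ and $F(t-\ima)=F_1(t)$. This relation is preserved by sums, products and exponentiation. The one-particle KMS condition reads
\begin{equation}\label{eq:kms1}
\<f^\sharp,\delta_W^{\ima t}g\>\leadsto\<\delta_W^{\ima t}g^\sharp,f\>,\qquad f,g\in D(W).
\end{equation}

\subsection{Correlations and games}

A {\bf scenario} consists of finite sets of settings $i,j$ and outcomes $\alpha,\beta$ for two observers. A {\bf measurement} is a finite family of positive operators with sum $1$. The convex set $\Cqc$ of {\bf commuting-operator correlations} consists of the arrays
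\[
p(\alpha,\beta|i,j)=\<\psi,E^i_\alpha F^j_\beta\psi\>,
\]
where $\psi$ is a unit vector and $(E^i_\alpha)_\alpha$, $(F^j_\beta)_\beta$ are measurements with $[E^i_\alpha,F^j_\beta]=0$. The set $\Cqa$ is the closure of the set of correlations for which $E$ and $F$ act on the two factors of a finite-dimensional tensor product. It contains the correlations of all states on minimal tensor products of C$^*$-algebras \cite{Fritz12,J11}.

A {\bf game} is a functional
\[
G(p)=\sum_{i,j,\alpha,\beta}\nu(i,j)\,\mathrm{win}(\alpha,\beta|i,j)\,p(\alpha,\beta|i,j),
\]
where $\nu$ is a probability distribution and $\mathrm{win}$ takes values in $\{0,1\}$. By \cite{JNVWY} there is a game with $\sup_{\Cqc}G=1$ and $\sup_{\Cqa}G\le\frac12$. By \cite{Yuen16}, if $\sup_{\Cqa}G<1$, then this supremum tends to $0$ under parallel repetition. The value $\sup_{\Cqc}G=1$ is preserved under repetition, by taking tensor products of strategies. Hence these two results give the following.

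\begin{theorem}[\cite{JNVWY,Yuen16}]\label{th:game}
For every $\varepsilon>0$ there is a game with $\sup_{\Cqc}G=1$ and $\sup_{\Cqa}G\le\varepsilon$.
\end{theorem}

\section{Poisson second quantization of standard subspaces}\label{poisson}

\subsection{Poisson data}

The material of this subsection is essentially known \cite{Araki70,HP84,CJ23}. We include the proofs, because we have to compare several data on one Hilbert space which are not restrictions of a common weight.

Let $\B$ be a Hilbert space and $\F(\B)$ the symmetric Fock space with vacuum $\Omega$. The vectors $\Exp(\zeta)=\bigoplus_n(n!)^{-1/2}\zeta^{\otimes n}$ are total, and $\<\Exp(\zeta'),\Exp(\zeta)\>=\ee^{\<\zeta',\zeta\>}$. For a unitary $R$ on $\B$ we put $\Gamma(R)\Exp(\zeta)=\Exp(R\zeta)$.

\begin{definition}
A {\bf Poisson datum} on $\B$ is a $*$-algebra $\gA$ of bounded operators, not necessarily unital, which is a union of norm closed $*$-subalgebras, together with linear maps $\eta:\gA\to\B$ and $\varphi:\gA\to\mathbb C$ such that
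\[
\eta(ab)=a\eta(b),\qquad\varphi(a^*)=\overline{\varphi(a)},\qquad\varphi(a^*b)=\<\eta(a),\eta(b)\>.
\]
Two data $\gA_1,\gA_2$ {\bf commute} if, for all $a\in\gA_1$ and $b\in\gA_2$,
\begin{equation}\label{eq:commute}
ab=ba,\qquad a\eta_2(b)=b\eta_1(a),\qquad\<\eta_1(a^*),\eta_2(b)\>=\<\eta_2(b^*),\eta_1(a)\>.
\end{equation}
\end{definition}

The conditions \eqref{eq:commute} are bilinear, so it suffices to check them on spanning sets. From now on we omit the indices of $\eta$ and $\varphi$.

For a unitary $u=1+a$ with $a\in\gA$, we set
\begin{equation}\label{eq:V}
V(u)\Exp(\zeta):=\ee^{\varphi(a)+\<\eta(a^*),\zeta\>}\Exp(u\zeta+\eta(a)).
\end{equation}
From $a+a^*+a^*a=0$ we get $u^*\eta(a)=-\eta(a^*)$ and $2\operatorname{Re}\varphi(a)=-\|\eta(a)\|^2$. These identities show that \eqref{eq:V} preserves inner products. Its range is total, hence it defines a unitary. Let $\M(\gA)$ be the von Neumann algebra generated by all such $V(u)$.

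A unitary $R$ on $\B$ transports $(\gA,\eta,\varphi)$ to the datum $(R\gA R^*,R\eta(R^*\cdot R),\varphi(R^*\cdot R))$. By \eqref{eq:V}, $\Ad\Gamma(R)(V(u))=V(RuR^*)$, where the right-hand side refers to the transported datum.

\begin{lemma}\label{lm:commute}
The map $u\mapsto V(u)$ is multiplicative. If $\gA_1$ and $\gA_2$ commute, then so do $\M(\gA_1)$ and $\M(\gA_2)$.
\end{lemma}
\begin{proof}
Let $u=1+a$ and $v=1+b$ be unitaries from two data. Applying \eqref{eq:V} twice gives
\begin{equation}\label{eq:product}
\begin{split}
V(u)V(v)\Exp(\zeta)={}&\ee^{\varphi(a)+\varphi(b)+\<\eta(a^*),\eta(b)\>+\<\eta(a^*)+\eta(b^*)+b^*\eta(a^*),\zeta\>}\\
&\times\Exp\big(uv\zeta+\eta(a)+\eta(b)+a\eta(b)\big).
\end{split}
\end{equation}
If the two data coincide, this is \eqref{eq:V} for $uv=1+(a+b+ab)$. If they commute, it is symmetric in $a$ and $b$, by \eqref{eq:commute} applied to $(a,b)$ and to $(a^*,b^*)$.
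\end{proof}

\begin{lemma}\label{lm:cyclic}
Let $\{\gA_\iota\}$ be a family of Poisson data such that $\bigcup_\iota\eta(\gA_\iota)$ is total in $\B$. Then $\Omega$ is cyclic for $\bigvee_\iota\M(\gA_\iota)$.
\end{lemma}
\begin{proof}
Let $\H_0$ be the closed subspace generated from $\Omega$. For a self-adjoint $a$ in one of the data, $\ee^{\ima ta}-1-\ima ta$ is of the form $ba$, with $b$ in the non-unital C$^*$-algebra generated by $a$. Therefore
\[
\eta(\ee^{\ima ta}-1)=\sum_{n\ge1}\frac{(\ima t)^n}{n!}a^{n-1}\eta(a).
\]
Take self-adjoint $a_1,\dots,a_n$, each from one of the data, and put $u_j=\ee^{\ima t_ja_j}$. The vector $V(u_1)\cdots V(u_n)\Omega$ is a nonzero multiple of $\Exp(\zeta(t))$, where
\[
\zeta(t)=\sum_{j=1}^n u_1\cdots u_{j-1}\eta(u_j-1).
\]
This function is smooth, with $\zeta(0)=0$ and $\partial_j\zeta(0)=\ima\eta(a_j)$. The vector $\partial_1\cdots\partial_n\Exp(\zeta(t))|_{t=0}$ belongs to $\H_0$ and has no component with more than $n$ particles. Its $n$-particle component is a nonzero constant times the symmetrization of $\eta(a_1)\otimes\cdots\otimes\eta(a_n)$. Such vectors are total in the $n$-particle space, so $\H_0$ contains every $n$-particle space by induction.
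\end{proof}

\begin{lemma}\label{lm:modular}
Let $\gA_1,\gA_2$ be commuting data such that $\eta(\gA_1)$ and $\eta(\gA_2)$ are dense. Let $R_t$ be a strongly continuous unitary group which transports each of them to itself, and assume that
\begin{equation}\label{eq:kms2}
\<\eta(a^*),R_t\eta(b)\>\leadsto\<R_t\eta(b^*),\eta(a)\>,\qquad a,b\in\gA_1.
\end{equation}
Then $\Gamma(R_t)$ is the modular group of $(\M(\gA_1),\Omega)$, and $\M(\gA_1)'=\M(\gA_2)$.
\end{lemma}
\begin{proof}
By Lemmas \ref{lm:commute} and \ref{lm:cyclic}, $\Omega$ is cyclic and separating for both algebras. Both are invariant under $\sigma_t:=\Ad\Gamma(R_t)$. Let $A=V(1+a)$ and $B=V(1+b)$ come from $\gA_1$. By \eqref{eq:product} and \eqref{eq:kms2},
\begin{align*}
\<\Omega,A\sigma_t(B)\Omega\>&=\ee^{\varphi(a)+\varphi(b)+\<\eta(a^*),R_t\eta(b)\>}\\
&\leadsto\ee^{\varphi(a)+\varphi(b)+\<R_t\eta(b^*),\eta(a)\>}=\<\Omega,\sigma_t(B)A\Omega\>.
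\end{align*}
The span of the $V(u)$ is a unital $*$-algebra, hence $*$-strongly dense in $\M(\gA_1)$. Under $*$-strong approximation of $A$ and $B$ the two boundary functions converge uniformly in $t$. By the three-line theorem, the KMS condition extends to all of $\M(\gA_1)$. Thus $\sigma_t$ is the modular automorphism group, and $\Gamma(R_t)$ is the modular group since it fixes $\Omega$.

The subalgebra $\M(\gA_2)\subset\M(\gA_1)'$ is invariant under the modular group and has $\Omega$ as a cyclic vector. It therefore equals $\M(\gA_1)'$ by Takesaki's theorem \cite[Theorem IX.4.2]{TakesakiII}.
\end{proof}

\subsection{Two-ended data}\label{two-ended}

Let $\N$ be a von Neumann algebra on a separable Hilbert space $\K$, with a cyclic and separating unit vector $\xi$ and modular operator $\Delta$. We put
\[
\B_0:=\gh\otimes\K\otimes\gh,\qquad U_0:=U_1\otimes1\otimes U_1.
\]
For $X\in\X$, $f,g\in D(X)$, $x\in\N$ and $y\in\N'$, we define two types of operators, with the indicated values of $\eta$ and $\varphi$:
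\begin{align*}
a(f,x,g)&:=|f\>\<g^\sharp|\otimes x\otimes1,&\eta&:=f\otimes x\xi\otimes g,&\varphi&:=\<f^\sharp,g\>\<\xi,x\xi\>,\\
b(f,y,g)&:=1\otimes y\otimes|f\>\<g^\sharp|,&\eta&:=g\otimes y\xi\otimes f,&\varphi&:=\<f^\sharp,g\>\<\xi,y\xi\>.
\end{align*}
Let $\gA_+(X)$ be the span of the $a(f,x,g)$ and $\gA_-(X)$ the span of the $b(f,y,g)$. All expressions above are trilinear, and $a$ and $b$ are injective on the respective algebraic tensor products. Hence $\eta$ and $\varphi$ extend to well-defined linear maps.

\begin{lemma}\label{lm:data}
The $\gA_\pm(X)$ are Poisson data, and $\eta(\gA_\pm(X))$ is dense in $\B_0$. If $X\subset Y$, then $\gA_\pm(X)$ is a restriction of $\gA_\pm(Y)$. The unitary $U_0(\gamma)$ transports $\gA_\pm(X)$ to $\gA_\pm(\gamma X)$.
\end{lemma}
\begin{proof}
We treat $\gA_+$. The case of $\gA_-$ follows by exchanging the two factors $\gh$ and replacing $\N$ with $\N'$. We have
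\[
a(f,x,g)^*=a(g^\sharp,x^*,f^\sharp),\qquad a(f,x,g)a(f',x',g')=\<g^\sharp,f'\>\,a(f,xx',g').
\]
For $a=a(f,x,g)$ and $a'=a(f',x',g')$ this gives $\eta(aa')=a\eta(a')$, $\varphi(a^*)=\overline{\varphi(a)}$ and
\[
\varphi(a^*a')=\<f,f'\>\<g,g'\>\<x\xi,x'\xi\>=\<\eta(a),\eta(a')\>.
\]
Every element lies in a C$^*$-algebra $B(\gh_0)\otimes\N\otimes1\subset\gA_+(X)$, where $\gh_0\subset D(X)$ is finite-dimensional. The remaining claims follow from the properties of $H(X)$ and the cyclicity of $\xi$.
\end{proof}

All the algebras $\gA_+(X)$ have the same weak closure, so the localization is carried by the map $\eta$. The next Lemma is the point where it enters.

\begin{lemma}\label{lm:ends}
If $X$ and $Y$ are spacelike separated, the data $\gA_+(X)$ and $\gA_-(Y)$ commute.
\end{lemma}
\begin{proof}
Let $a=a(f,x,g)\in\gA_+(X)$ and $b=b(f',y,g')\in\gA_-(Y)$. Clearly $ab=ba$. Furthermore,
\begin{align*}
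a\eta(b)&=\<g^\sharp,g'\>\,f\otimes xy\xi\otimes f',&\<\eta(a^*),\eta(b)\>&=\<g^\sharp,g'\>\<f^\sharp,f'\>\<\xi,xy\xi\>,\\
b\eta(a)&=\<g'^\sharp,g\>\,f\otimes yx\xi\otimes f',&\<\eta(b^*),\eta(a)\>&=\<g'^\sharp,g\>\<f'^\sharp,f\>\<\xi,yx\xi\>.
\end{align*}
The two lines agree by \eqref{eq:locality} and $xy=yx$.
\end{proof}

\begin{lemma}\label{lm:kms}
For a wedge $W$, put $R^\pm_t:=\delta_W^{\ima t}\otimes\Delta^{\pm\ima t}\otimes\delta_W^{\ima t}$. Both groups transport each of the four data $\gA_\pm(W),\gA_\pm(W')$ to itself. Condition \eqref{eq:kms2} holds for $(\gA_+(W),R^+)$ and for $(\gA_-(W),R^-)$.
\end{lemma}
\begin{proof}
The first claim holds because $\delta_W^{\ima t}$ preserves $H(W)$ and $H(W')$, while $\Delta^{\ima t}$ fixes $\xi$ and normalizes $\N$ and $\N'$. For $a=a(f,x,g)$ and $a'=a(f',x',g')$ in $\gA_+(W)$, we use \eqref{eq:kms1} twice and the KMS condition of $(\N,\xi)$ once:
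\begin{align*}
\<\eta(a^*),R_t^+\eta(a')\>&=\<g^\sharp,\delta_W^{\ima t}f'\>\<x^*\xi,\Delta^{\ima t}x'\xi\>\<f^\sharp,\delta_W^{\ima t}g'\>\\
&\leadsto\<\delta_W^{\ima t}f'^\sharp,g\>\<\Delta^{\ima t}x'^*\xi,x\xi\>\<\delta_W^{\ima t}g'^\sharp,f\>=\<R_t^+\eta(a'^*),\eta(a)\>.
\end{align*}
The case of $\gA_-(W)$ is the same, since $\Delta^{-1}$ is the modular operator of $(\N',\xi)$.
\end{proof}

\section{Construction of cone-local nets}\label{nets}

By Lemma \ref{lm:ends}, we must arrange that spacelike separated regions never use the same end, and we must do so covariantly. For this we attach a Lorentz frame to each excitation. An auxiliary Lorentz orbit is used to restore covariance also in \cite{DFR95}.

\subsection{Choosing an end}

For $\ell\in L$, let $e_0(\ell)$ and $e_1(\ell)$ be the images under $\ell$ of the first two standard basis vectors. For a spacelike cone $C$ we put
\[
L_\pm(C):=\{\ell\in L:\pm e_1(\ell)\in C_\infty\}.
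\]
For a wedge $W$ there are future lightlike vectors $n_1,n_2$, unique up to positive factors, such that $W_\infty=\{z:z\cdot n_1<0<z\cdot n_2\}$. We put
\[
\vartheta_W(\ell):=\frac{e_1(\ell)\cdot n_2}{e_0(\ell)\cdot n_2}-\frac{e_1(\ell)\cdot n_1}{e_0(\ell)\cdot n_1},\qquad L_\pm(W):=\{\ell\in L:\pm\vartheta_W(\ell)>0\}.
\]
The denominators are positive. Hence, for every $X\in\X$,
\begin{equation}\label{eq:direction}
\pm e_1(\ell)\in X_\infty\ \Longrightarrow\ \ell\in L_\pm(X).
\end{equation}

\begin{lemma}\label{lm:frames}
The sets $L_+(X)$ and $L_-(X)$ are open and disjoint, and the following hold.
\begin{enumerate}[(1)]
\item $L_\pm(\Lambda X+z)=\Lambda L_\pm(X)$.
\item For a wedge $W$, $L_\pm(W')=L_\mp(W)$, and $L_+(W)\cup L_-(W)$ has full Haar measure.
\item If $X\subset Y$, then $L_\pm(X)\subset L_\pm(Y)$.
\item If $X,Y$ are spacelike separated, then $L_+(X)\cap L_+(Y)=L_-(X)\cap L_-(Y)=\emptyset$.
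\end{enumerate}
\end{lemma}
\begin{proof}
Disjointness for a cone $C$ holds because $C_\infty$ is convex and does not contain $0$. Disjointness for a wedge, openness and (1) are clear.

(2) Passing to $W'$ exchanges $n_1$ and $n_2$. The function $\vartheta_W$ is real analytic on the connected group $L$, and it does not vanish identically by \eqref{eq:direction}. Hence its zero set is null.

(3) If $X$ is a cone, this follows from \eqref{eq:direction}. Let $X$ be a wedge. The closure of $X_\infty$ contains exactly two lightlike rays, those of $n_1$ and $-n_2$, and they determine $X_\infty$. The closure of $C_\infty$ for a cone $C$ contains none. Therefore $Y$ is a wedge with $Y_\infty=X_\infty$.

(4) If $Y$ is a wedge, then $X\subset Y'$ and we apply (3) and (2). The same works if $X$ is a wedge. If both are cones, then $X_\infty\cap Y_\infty=\emptyset$, since large multiples of a common vector would lie in $X\cap Y$.
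\end{proof}

\subsection{The net}

Let $\mu$ be a Haar measure on $L$. We set $\B:=L^2(L,\mu)\otimes\B_0$ and $\H:=\F(\B)$. The Poincar\'e group acts on $\B_0$ by $U_0$, and on $L^2(L,\mu)$ by the left regular representation of its Lorentz part. Let $U$ be the second quantization of the tensor product of these two representations.

For an open set $Z\subset L$, let $\mathcal E(Z)$ be the algebra of integrable simple functions vanishing outside $Z$, modulo null functions, acting by multiplication. We define
\begin{gather*}
\gA(X):=\mathcal E(L_+(X))\otimes\gA_+(X)\ \oplus\ \mathcal E(L_-(X))\otimes\gA_-(X),\\
\eta(h\otimes a):=h\otimes\eta(a),\qquad\varphi(h\otimes a):=\varphi(a)\int h\,\mathrm d\mu,
\end{gather*}
with algebraic tensor products. Each summand is a Poisson datum. The two summands annihilate each other and have orthogonal images under $\eta$, so $\gA(X)$ is a Poisson datum as well. We put $\A(X):=\M(\gA(X))$.

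\begin{proposition}\label{pr:net}
For every $(\N,\xi)$, the triple $(\A,U,\Omega)$ is a cone-local net with mass gap $2m$ and satisfies wedge duality.
\end{proposition}
\begin{proof}
Isotony and covariance follow from Lemmas \ref{lm:data} and \ref{lm:frames}. On $\Omega^\perp$, the energy-momentum is a sum of at least two vectors from the upper mass shell, which gives the spectral condition.

Let $X,Y$ be spacelike separated, and take elementary tensors $h\otimes a\in\gA(X)$ and $h'\otimes b\in\gA(Y)$. If they belong to summands of the same sign, then $hh'=0$ by Lemma \ref{lm:frames}(4), and all terms in \eqref{eq:commute} vanish. If the signs differ, \eqref{eq:commute} follows from Lemma \ref{lm:ends}. Lemma \ref{lm:commute} now gives locality.

For a wedge $W$, the space $\eta(\gA(W))$ is dense by Lemma \ref{lm:frames}(2). The open sets $L_+(C)$, with $C$ a spacelike cone, cover $L$, so the spaces $\eta(\gA(C))$ are together total. Both cyclicity properties follow from Lemma \ref{lm:cyclic}.

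Finally, put $R_t:=1_{L_+(W)}\otimes R_t^++1_{L_-(W)}\otimes R_t^-$. By Lemma \ref{lm:kms}, the assumptions of Lemma \ref{lm:modular} hold for $\gA(W)$, $\gA(W')$ and $R_t$. Hence $\A(W)'=\A(W')$.
\end{proof}

\section{Correlations between opposite regions}\label{correlations}

\subsection{Detecting a single excitation}\label{detect}

Each observer can count the excitations whose end is in a given mode. If the count is one, the observer can act on the internal space $\K$ of that excitation. We show that, with positive probability in the vacuum, both observers find the same excitation.

Let $X,Y$ be spacelike separated and assume that $L_+(X)\cap L_-(Y)\neq\emptyset$. Choose a Borel subset $Z$ of this open set with $\lambda:=\mu(Z)\in(0,\infty)$. Since $D(X)$ and $D(Y)$ are dense, there are unit vectors $f\in H(X)$ and $g\in H(Y)$ with $s:=\<f,g\>\neq0$. The number $s$ is real.

\begin{proposition}\label{pr:detect}
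There are $*$-homomorphisms $\pi:\N\to\A(X)$ and $\rho:\N'\to\A(Y)$, not unital, and an isometry $I:\K\to\H$, such that for $x\in\N$ and $y\in\N'$
\begin{gather}
\pi(x)I=Ix,\qquad\rho(y)I=Iy,\label{eq:intertwine}\\
\<\Omega,\pi(x)\rho(y)\Omega\>=\ee^{-\lambda(2-s^2)}\Big(\lambda s^2\<\xi,xy\xi\>+\lambda^2(1-s^2)^2\<\xi,x\xi\>\<\xi,y\xi\>\Big).\label{eq:vacuum}
\end{gather}
\end{proposition}
\begin{proof}
We let $\N$ and $\N'$ act on $\B$ through the factor $\K$. They commute with the two commuting projections
\[
P:=1_Z\otimes a(f,1,f)\in\gA(X),\qquad Q:=1_Z\otimes b(g,1,g)\in\gA(Y).
\]
Denote by $\B_{11},\B_{10},\B_{01},\B_{00}$ the joint eigenspaces of $(P,Q)$. Let $\kappa:=\kappa_{11}+\kappa_{10}+\kappa_{01}$, where
\begin{align*}
\kappa_{11}&:=s\,1_Z\otimes f\otimes\xi\otimes g\in\B_{11},&\|\kappa_{11}\|^2&=\lambda s^2,\\
\kappa_{10}&:=1_Z\otimes f\otimes\xi\otimes(f-sg)\in\B_{10},&\|\kappa_{10}\|^2&=\lambda(1-s^2),\\
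\kappa_{01}&:=1_Z\otimes(g-sf)\otimes\xi\otimes g\in\B_{01},&\|\kappa_{01}\|^2&=\lambda(1-s^2).
\end{align*}
Then $P\kappa=\eta(P)$ and $Q\kappa=\eta(Q)$. It follows that
\begin{equation}\label{eq:coboundary}
\eta(a)=a\kappa,\qquad\varphi(a)=\<\kappa,a\kappa\>
\end{equation}
both for $a\in\N P\subset\gA(X)$ and for $a\in\N'Q\subset\gA(Y)$.

Let $\mathsf W$ be the Weyl unitary
\[
\mathsf W\Exp(\zeta)=\ee^{-\|\kappa\|^2/2-\<\kappa,\zeta\>}\Exp(\zeta+\kappa).
\]
For a unitary $u$ in $1+\N P$ or in $1+\N'Q$, equations \eqref{eq:V} and \eqref{eq:coboundary} give
\[
\mathsf WV(u)\Exp(\zeta)=\ee^{-\|\kappa\|^2/2-\<\kappa,\zeta\>}\Exp(u\zeta+u\kappa).
\]
In other words, $V(u)=\mathsf W^*\Gamma(u)\mathsf W$, with the same $\mathsf W$ for both observers.

We identify $\F(\B)$ with $\F(P\B)\otimes\F((1-P)\B)$. For $x\in\N$, let $\pi_0(x)$ act as $x\otimes1$ on the subspace $P\B\otimes\F((1-P)\B)$, which has exactly one particle in $P\B$, and as $0$ on its complement. Put $\pi(x):=\mathsf W^*\pi_0(x)\mathsf W$. This is a $*$-homomorphism, and for a unitary $w\in\N$ we have
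\[
\pi(w)=\int_0^1\ee^{-2\pi\ima t}\,V\big(1+(\ee^{2\pi\ima t}w-1)P\big)\,\mathrm dt\ \in\A(X).
\]
As the unitaries span $\N$, we get $\pi(\N)\subset\A(X)$. We define $\rho_0$ and $\rho$ in the same way from $Q$ and $\N'$.

The vector $1_Z\otimes f\otimes\zeta\otimes g$, for $\zeta\in\K$, is a one-particle vector in $\B_{11}$. Hence
\[
I\zeta:=\lambda^{-1/2}\,\mathsf W^*(1_Z\otimes f\otimes\zeta\otimes g)
\]
defines an isometry satisfying \eqref{eq:intertwine}.

The range of the projection $\pi_0(1)\rho_0(1)$ is
\[
\big(\B_{11}\oplus(\B_{10}\otimes\B_{01})\big)\otimes\F(\B_{00}).
\]
The operator $\pi_0(x)\rho_0(y)$ acts as $xy$ on the first summand and as $x\otimes y$ on the second. The component of $\mathsf W\Omega=\ee^{-\|\kappa\|^2/2}\Exp(\kappa)$ in this subspace is
\[
\ee^{-\|\kappa\|^2/2}\big(\kappa_{11}\oplus(\kappa_{10}\otimes\kappa_{01})\big)\otimes\Omega.
\]
Since $\|\kappa\|^2=\lambda(2-s^2)$, we obtain \eqref{eq:vacuum}.
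\end{proof}

The coefficients in \eqref{eq:vacuum} do not depend on $\N$. This is what allows us to treat all scenarios at once.

\subsection{Realization of commuting-operator correlations}

\begin{theorem}\label{th:main}
Let $d\ge2$, $m>0$, and let $\mathcal S$ be a countable set of commuting-operator correlations in arbitrary scenarios. There is a cone-local net on $\RR^d$ with mass gap $2m$ and wedge duality which has the following property.

For any opposite $X,Y\in\X$ there are a unit vector $\Psi$ and a constant $c>0$ such that, for every $p$ which lies in $\mathcal S$ or in the relative interior of $\Cqc$ in some scenario:
\begin{enumerate}[(1)]
\item There are measurements in $\A(X)$ and $\A(Y)$ whose correlation in the state $\Psi$ is $p$.
\item The correlation $p_\Omega$ of the same measurements in the vacuum satisfies $p_\Omega\ge c\,p$ entrywise.
\item For every $\varepsilon>0$ there are projections $e\in\A(X)$ and $e'\in\A(Y)$, independent of $p$ and with $ee'\Omega\neq0$, and measurements in $\A(X)$ and $\A(Y)$ commuting with them, whose correlation in the state $ee'\Omega/\|ee'\Omega\|$ is entrywise within $\varepsilon$ of $p$.
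\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $\mathcal S$ is closed under exchanging the two observers. We take $(\N,\xi)$ from Lemma \ref{lm:universal} and the net from Proposition \ref{pr:net}.

Every unit spacelike vector is of the form $\pm e_1(\ell)$. By \eqref{eq:direction} we may therefore assume, after exchanging $X$ and $Y$ if necessary, that $L_+(X)\cap L_-(Y)\neq\emptyset$. We apply Proposition \ref{pr:detect} and put
\[
\Psi:=I\xi,\qquad c:=\lambda s^2\ee^{-\lambda(2-s^2)}.
\]
Write $p(\alpha,\beta|i,j)=\<\xi,E^i_\alpha F^j_\beta\xi\>$ with measurements in $\N$ and $\N'$. Fix outcomes $\alpha_0,\beta_0$ and define
\[
\hat E^i_\alpha:=\pi(E^i_\alpha)+\delta_{\alpha,\alpha_0}(1-\pi(1)),\qquad\hat F^j_\beta:=\rho(F^j_\beta)+\delta_{\beta,\beta_0}(1-\rho(1)).
\]
These are measurements in $\A(X)$ and $\A(Y)$, and (1) follows from \eqref{eq:intertwine}.

Products of commuting positive operators are positive, so $\hat E^i_\alpha\hat F^j_\beta\ge\pi(E^i_\alpha)\rho(F^j_\beta)$. Hence (2) follows from \eqref{eq:vacuum}.

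For (3), take $e=\pi(1)$ and $e'=\rho(1)$. By \eqref{eq:vacuum}, the correlation in question is
\[
\frac{p+t\,\bar p}{1+t},\qquad t=\frac{\lambda(1-s^2)^2}{s^2},
\]
where $\bar p$ is the product of the marginals of $p$. Since $\mu$ has no atoms, we can repeat the construction with $Z$ so small that $t\le\varepsilon$.
\end{proof}

\begin{corollary}\label{co:vacuum}
In the net of Theorem \ref{th:main}, let $X,Y$ be opposite. For every $n\ge1$ there are a game $G$ and a vacuum correlation $p_\Omega$ between $\A(X)$ and $\A(Y)$ such that
\[
G(p_\Omega)>n\,\sup_{\Cqa}G.
\]
In particular $p_\Omega\notin\Cqa$. The multiplication map on the algebraic tensor product of $\A(X)$ and $\A(Y)$ is not continuous for the minimal C$^*$-norm.
\end{corollary}
\begin{proof}
The constant $c$ does not depend on the scenario. By Theorem \ref{th:game} we can choose $G$ with $\sup_{\Cqc}G=1$ and $\sup_{\Cqa}G\le c/(4n)$. There is $p$ in the relative interior of $\Cqc$ with $G(p)\ge\frac12$. The coefficients of $G$ are nonnegative, so Theorem \ref{th:main}(2) gives $G(p_\Omega)\ge c/2$.

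If the multiplication map were continuous, the vacuum would define a state on the minimal tensor product, and $p_\Omega$ would lie in $\Cqa$.
\end{proof}

There is no conflict with the clustering of the vacuum, because the game depends on $X$ and $Y$.

\begin{remark}
In the situation of Proposition \ref{pr:detect}, for arbitrary $(\N,\xi)$, the operators $I^*AI$ with $A\in\A(X)$ commute with $\N'$ by \eqref{eq:intertwine}. Thus $A\mapsto\pi(I^*AI)$ is a conditional expectation from the corner $\pi(1)\A(X)\pi(1)$ onto a copy of $\N$. The property QWEP passes to corners and to ranges of conditional expectations \cite{Ozawa04}. Therefore $\A(X)$ fails QWEP whenever $\N$ does, and such $\N$ exist by \cite{JNVWY,Kirchberg93}.
\end{remark}

\section{A variant with modular covariance}\label{modular}

The modular group found in Proposition \ref{pr:net} does not move the frames, so it differs from the boosts. Here we show that, for wedges, the Bisognano-Wichmann property does not restore the tensor product bounds. We omit the frames and modify the representation of the Lorentz group instead. The net is generated from a single wedge algebra as in \cite{BLS11}.

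Replacing $(\N,\xi)$ by $(\N\mathbin{\bar\otimes}\N',\xi\otimes\xi)$, we may assume that there is a unitary involution $\tau$ on $\K$ with $\tau\xi=\xi$ and $\tau\N\tau=\N'$. Then $\tau\Delta\tau=\Delta^{-1}$. The unitary involution
\[
\Sigma(f\otimes\zeta\otimes g):=g\otimes\tau\zeta\otimes f
\]
on $\B_0$ commutes with $U_0$ and transports $\gA_\pm(X)$ to $\gA_\mp(X)$.

Let $R^+_t$ be as in Lemma \ref{lm:kms} for $W_{\mathrm R}$. For $d\ge3$, let $r$ be the rotation by $\pi$ in the $(z_1,z_2)$-plane, so that $rW_{\mathrm R}=W_{\mathrm L}$. By transversal rotations we mean the rotations of $(z_2,\dots,z_{d-1})$.

\begin{lemma}\label{lm:rep}
There is a representation $\tilde U_0$ on $\B_0$, unitarily equivalent to $U_0$, which agrees with $U_0$ on translations and transversal rotations and satisfies
\[
\tilde U_0(\Lambda_{W_{\mathrm R}}(-2\pi t))=R_t^+,\qquad\tilde U_0(r)=U_0(r)\Sigma\quad(\text{if }d\ge3).
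\]
\end{lemma}
\begin{proof}
Let $k,k'$ be the momenta of the two factors $\gh$, with transversal parts $k_\perp,k'_\perp$. Let $\theta,\theta'$ be their rapidities in the $z_1$-direction, so that $\Ad\delta_{W_{\mathrm R}}^{\ima t}(\theta)=\theta+2\pi t$.

For $d\ge3$, let $\chi$ be the multiplication by the sign of $(\theta-\theta')(|k_\perp|-|k'_\perp|)$, which is $\pm1$ almost everywhere. It commutes with $\Sigma$, and with $U_0$ on translations, transversal rotations and the boosts of $W_{\mathrm R}$. It anticommutes with $U_0(r)$, because $r$ reverses the rapidities. Hence
\[
K:=\tfrac12(1+\Sigma)+\tfrac12\chi(1-\Sigma)
\]
is a unitary involution which commutes with $U_0$ on these three subgroups, and $KU_0(r)K=U_0(r)\Sigma$. For $d=2$ we put $K:=1$.

Next, let $T$ be the multiplication by the unitary-valued function $\Delta^{-\ima(\theta+\theta')/4\pi}$. It commutes with translations and transversal rotations, and
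\[
T\,U_0(\Lambda_{W_{\mathrm R}}(-2\pi t))\,T^*=R_t^+.
\]
It commutes with $U_0(r)\Sigma$ as well, since this operator changes the sign of $\theta+\theta'$ and inverts $\Delta$. We take $\tilde U_0:=TKU_0KT^*$.
\end{proof}

\begin{theorem}\label{th:bw}
For $d,m,\mathcal S$ as in Theorem \ref{th:main}, there is a wedge-local net with mass gap $2m$, wedge duality and the Bisognano-Wichmann property, in which Theorem \ref{th:main}(1),(2) and Corollary \ref{co:vacuum} hold for any two spacelike separated wedges.
\end{theorem}
\begin{proof}
Take $(\N,\xi)$ as in the proof of Theorem \ref{th:main} and enlarge it as above. On $\F(\B_0)$, put $\tilde U:=\Gamma(\tilde U_0)$ and $\M_0:=\M(\gA_+(W_{\mathrm R}))$. By Lemmas \ref{lm:modular}, \ref{lm:ends} and \ref{lm:kms}, we have $\M_0'=\M(\gA_-(W_{\mathrm L}))$, and the modular group of $(\M_0,\Omega)$ is $\tilde U(\Lambda_{W_{\mathrm R}}(-2\pi t))$.

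If $\gamma W_{\mathrm R}\subset W_{\mathrm R}$, then $\gamma$ is the product of a translation by a vector in the closure of $W_{\mathrm R}$, a boost of $W_{\mathrm R}$ and a transversal rotation. In this case $\Ad\tilde U(\gamma)(\M_0)\subset\M_0$, by Lemmas \ref{lm:data}, \ref{lm:kms} and \ref{lm:rep}. For $d\ge3$, the unitary $\tilde U_0(r)$ transports $\gA_+(W_{\mathrm R})$ to $\gA_-(W_{\mathrm L})$, so $\Ad\tilde U(r)(\M_0)=\M_0'$. It follows that
\[
\tilde\A(\gamma W_{\mathrm R}):=\Ad\tilde U(\gamma)(\M_0),\qquad\tilde\A(\gamma W_{\mathrm L}):=\Ad\tilde U(\gamma)(\M_0')
\]
is well defined, isotonous and covariant, and satisfies wedge duality, hence locality. The spectral condition holds as before, and the Bisognano-Wichmann property for all wedges follows by covariance and duality.

Up to a Poincar\'e transformation and the order, two spacelike separated wedges are $X=W_{\mathrm R}+z$ and $Y=W_{\mathrm L}$. Their algebras are $\M(\gA_+(X))$ and $\M(\gA_-(Y))$. The proof of Proposition \ref{pr:detect} applies with the factor $1_Z$ omitted and $\lambda=1$. The proofs of Theorem \ref{th:main}(1),(2) and of Corollary \ref{co:vacuum} are then unchanged.
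\end{proof}

\section{Outlook}\label{outlook}

We have seen that locality in wedges or spacelike cones, Poincar\'e covariance, a unique vacuum and a mass gap imply no Bell-type inequality other than those valid on all of $\Cqc$. A derivation of the tensor product bounds must use a further assumption, for example a phase space condition.

Our method does not reach bounded regions. Two spacelike separated observers who act on the same end would have a commutator proportional to the overlap of their wave functions, and this overlap does not vanish in general. We avoided this by means of frames, which are translation invariant and can therefore distinguish only directions at infinity. For the same reason, if $d\ge3$, the vacuum is not cyclic for the algebra of a single cone. We do not know whether two double cones in a Haag-Kastler net with positive energy can show a correlation outside $\Cqa$.

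The mass spectrum of our models is continuous above the gap, and the algebra $\N$ is put in by hand. It would be interesting to know whether such correlations can arise in an asymptotically complete theory with finitely many species of particles.

\appendix
\section{A Lemma on commuting-operator correlations}

The following is a routine reduction to the standard form.

\begin{lemma}\label{lm:universal}
Let $\mathcal S$ be a countable set of commuting-operator correlations. There is a von Neumann algebra $\N$ on a separable Hilbert space, with a cyclic and separating unit vector $\xi$, such that every $p$ in $\mathcal S$, and every $p$ in the relative interior of $\Cqc$ in any scenario, has the form
\[
p(\alpha,\beta|i,j)=\<\xi,E^i_\alpha F^j_\beta\xi\>
\]
with measurements $E^i$ in $\N$ and $F^j$ in $\N'$.
\end{lemma}
\begin{proof}
Consider first a single correlation $p$, given by $(\psi,E,F)$. Let $\N_0$ be the von Neumann algebra generated by the $E^i_\alpha$. The projection $e'$ onto the separable space $\overline{\N_0\psi}$ lies in $\N_0'$. On this space $\psi$ is cyclic for $\N_1:=\N_0e'$, and the measurements $Ee'$ in $\N_1$ and $e'Fe'$ in $\N_1'$ still give $p$.

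Let $e\in\N_1$ be the projection onto $\overline{\N_1'\psi}$. On its range, $\psi$ is cyclic both for $\N_p:=e\N_1e$ and for $\N_p'=\N_1'e$. Compressing the measurements by $e$ again leaves $p$ unchanged. Thus $p$ is realized by a pair $(\N_p,\psi)$ with $\psi$ cyclic and separating.

There are countably many scenarios, so we can enlarge $\mathcal S$ to a countable set which is dense in $\Cqc$ in each of them. Let $(\N,\xi)$ be the infinite tensor product of the pairs associated with all $p\in\mathcal S$ and of the pair $(L^\infty[0,1],1)$. The product vector is cyclic and separating, and every $p\in\mathcal S$ is realized.

The projections of $L^\infty[0,1]$ lie in $\N\cap\N'$. Both observers can use them to select among finitely many strategies with prescribed probabilities, so all convex combinations of elements of $\mathcal S$ in one scenario are realized. Finally, a dense convex subset of a finite-dimensional convex set contains its relative interior.
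\end{proof}

\end{document}
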